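\documentclass[prd,twocolumn,nofootinbib,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\jump}[1]{\left[\!\left[#1\right]\!\right]}
\allowdisplaybreaks
\begin{document}
\title{Sharp bounds on the tidal Love numbers of fluid stars with and without a thin shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thin shell lets a fluid star evade the Buchdahl limit. For a constant density core inside such a shell, Yang, Xie, and Liu found that the quadrupolar tidal Love numbers are positive, grow with the initial radius, are bounded above, and vanish in the black hole limit. We prove these properties for every multipole $l\ge2$, and show that positivity and the upper bound hold for any perfect-fluid core with nonnegative density and pressure. The same method gives optimal bounds for stars without a shell whose mean density does not increase outward. At each compactness $C$ the constant density star maximizes both types of Love numbers, and its Buchdahl limit gives the infimum of their mass-normalized values. In particular, every such star has a tidal deformability $\Lambda>72/[5(308-81\ln3)]\approx0.0657$, whatever its equation of state. Finally, we solve the junction conditions for an arbitrary speed of sound on the shell. The earlier matching corresponds to one $l$-dependent speed. For a bounded speed the electric-type Love numbers vanish only as $\sqrt{1-2C}$, and for an empty, radially stable shell they are always negative.
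\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A horizonless substitute for a black hole (BH) has to get around the Buchdahl theorem \cite{Buchdahl}, by which a regular perfect-fluid star with outwardly nonincreasing density has compactness $C<4/9$. Many proposals do so with exotic matter \cite{CardosoPani}. Rosa and Pi\c{c}arra \cite{RosaPicarra} showed that a thin shell with positive density and pressure is enough. They start from a constant density star of mass $M$ and radius $R$, and deposit the matter outside a radius $R_\Sigma<R$ on a shell at $R_\Sigma$, which may lie arbitrarily near $2M$.

Gravitational waves probe such objects through their tidal Love numbers (TLNs) \cite{FlanaganHinderer,Hinderer}, which are zero for a BH \cite{DamourNagar,BinningtonPoisson}. Yang, Xie, and Liu \cite{YXL} computed the $l=2$ TLNs of the Rosa-Pi\c{c}arra object for several values of $R$. Their curves are positive, rise with $R$ toward those of an empty shell, and tend to zero as $C\to1/2$. Their even-parity matching keeps the shell undisplaced. Displaced shells have been treated for vacuum and (anti-)de Sitter interiors \cite{Uchikata,CardosoDuque,ChenTianZhang,Pitre}. In particular, Pitre, Schneider, and Poisson \cite{Pitre} found negative electric-type TLNs for all the radially stable empty shells that they sampled.

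Less is known about bounds that hold for a whole class of interiors. In Newtonian gravity, Clairaut's equation shows that the homogeneous body is the most deformable one among those with nonincreasing density. Computations for particular equations of state show the same pattern in general relativity \cite{DamourNagar,Postnikov}, and the TLNs of the constant density star in the Buchdahl limit were found by Damour and Nagar \cite{DamourNagar}. Causality has been used to limit the deformability from above \cite{VanOeveren}, and Russo and Urbano \cite{RussoUrbano} used it to identify a ``tidal gap'' between BHs and material bodies. A lower limit for stable neutron stars has been inferred from fitted scaling relations \cite{Shi}. Recent analyticity bounds \cite{Kehagias,Apostolidis,McLoughlin} mostly concern the dynamical response. The static window of McLoughlin and Solon \cite{McLoughlin} for passive bodies contains zero, so it does not fix the sign. We know of no proof that the TLNs of an arbitrary relativistic fluid star are positive, nor of optimal bounds on them.

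In this paper we establish the following results for every $l\ge2$.

(i) Let any perfect-fluid core with $\rho,p\ge0$ be enclosed by a shell with nonnegative density and pressure, matched as in Ref.~\cite{YXL}. Then both types of TLNs lie strictly between zero and their values for an empty shell of the same compactness. For the Rosa-Pi\c{c}arra object they increase strictly with $R$ at every $C$ and tend to the upper bound.

(ii) Let a star have no shell and a mean density that does not increase outward. Then the TLNs $k_l$ of both types obey
\begin{equation}\label{eq:main}
C^{2l+1}\lambda_{l,*}<k_l\le k_{l,U}(C).
\end{equation}
Here $k_{l,U}$ belongs to the constant density star, and $\lambda_{l,*}>0$ is an explicit constant, the value of $k_{l,U}/C^{2l+1}$ in the Buchdahl limit. Neither bound can be improved at any $C$. The lower one is an analog of the Buchdahl theorem for tides, and it assumes neither causality nor stability.

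(iii) For a shell with any speed of sound around any core, the even-parity matching can be solved in closed form. This gives the BH limit and proves the sign observed in Ref.~\cite{Pitre}.

Section~\ref{sec:junction} recalls the junction conditions. Section~\ref{sec:background} describes the backgrounds and states three comparisons between them. In Sec.~\ref{sec:perturbed} we turn these comparisons into bounds on the TLNs and analyze the speed of sound. Section~\ref{sec:conclusions} discusses the results, and two appendixes complete the proofs. We set $G=c=1$.

\section{Junction conditions}\label{sec:junction}
Let $\jump{X}=X_+-X_-$ be the value of $X$ just outside the shell minus its value just inside. The induced metric $\gamma_{ab}$, the extrinsic curvature $K_{ab}$, and the surface stress tensor $S_{ab}$ satisfy \cite{Israel}
\begin{equation}\label{eq:israel}
\jump{\gamma_{ab}}=0,\qquad
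\jump{K_{ab}}-\gamma_{ab}\jump{K^c{}_c}=-8\pi S_{ab}.
\end{equation}
We take the shell to be a perfect fluid with surface density $\sigma$ and pressure $p_t$.

Suppose that the spacetime is static, though not necessarily spherical, and that the shell is at rest. Let $K_{AB}$ be the spatial part of $K_{ab}$, and let $\mathcal K$ be its trace. Then Eq.~\eqref{eq:israel} says that the lapse, the two-metric, and the trace-free part of $K_{AB}$ are continuous, and that
\begin{equation}\label{eq:sigma}
8\pi\sigma=-\jump{\mathcal K}.
\end{equation}
The remaining component determines $p_t$. By the Codazzi equations, this $p_t$ obeys the hydrostatic condition
\begin{equation}\label{eq:euler}
D_Ap_t=-(\sigma+p_t)D_A\ln\sqrt{-\gamma_{tt}}.
\end{equation}

\section{Background solution}\label{sec:background}
The unperturbed metric is
\begin{equation}
ds^2=-e^{2\alpha}dt^2+e^{2\beta}dr^2+r^2d\Omega^2,
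\end{equation}
with $e^{-2\beta}=1-2m(r)/r$. The object has mass $M$, radius $R_\Sigma>2M$, and compactness $C=M/R_\Sigma$. Throughout we make the following assumption.

(A) The core $r<R_\Sigma$ is a perfect fluid with piecewise smooth $\rho\ge0$, continuous $p\ge0$, and $2m<r$. Its center is regular, with $\rho(0)>0$. The shell has $\sigma\ge0$ and $p_t\ge0$.

The case $\sigma=p_t=0$ is an ordinary star. Where stated, we also make a second assumption, which holds whenever $\rho$ is nonincreasing.

(B) The mean density $\bar\rho=3m/(4\pi r^3)$ does not increase outward in the core, i.e., $\rho\le\bar\rho$.

We use the radial coordinate $\tau$ defined by $d\tau=e^\beta dr/r$, and write a dot for $d/d\tau$. The center is at $\tau=-\infty$ and the surface is at $\tau_\Sigma$. Define
\begin{gather}
s=e^{-\beta}=\dot r/r,\qquad b=\dot\alpha,\qquad u=s+b,\\
\hat\rho=4\pi r^2\rho,\quad \hat p=4\pi r^2p,\quad \Delta=4\pi r^2(\bar\rho-\rho),
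\end{gather}
so that $\Delta=\tfrac32(1-s^2)-\hat\rho$. The Einstein equations are
\begin{align}
2sb&=1-s^2+2\hat p,\label{eq:constraint}\\
\dot s&=s^2-1+\Delta,\label{eq:sdot}\\
\dot b&=\hat\rho+3\hat p-ub=b(2s-b)-\Delta.\label{eq:bdot}
\end{align}
Two consequences will be used repeatedly:
\begin{equation}\label{eq:udot}
b^2=u^2-1-2\hat p,\qquad \dot u=u^2-1-2b^2.
\end{equation}
By Eq.~\eqref{eq:bdot} the Komar mass $re^\alpha b$ is nondecreasing, so $b>0$. Near the center $s\to1$ and $b\propto r^2$.

We fix the origin of $\tau$ so that outside the object
\begin{gather}
r=M(1+x),\qquad x=\cosh\tau,\qquad s=e^\alpha=\tanh\frac\tau2,\notag\\
b=1/\sinh\tau,\qquad u=\coth\tau.\label{eq:exterior}
\end{gather}
At the shell, Eq.~\eqref{eq:israel} gives
\begin{equation}\label{eq:shell}
4\pi R_\Sigma\,\sigma=-\jump{s},\qquad 8\pi R_\Sigma\,p_t=\jump{u}.
\end{equation}
Hence $u_-\le u_+$ and $b_-\le b_+$.

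A constant density core has $\Delta=0$ and
\begin{equation}\label{eq:uniform}
b=\frac{1-s^2}{\kappa-s},
\end{equation}
with $\kappa$ constant. It is regular when $\kappa>1$, that is, when $b<1+s$. The Rosa-Pi\c{c}arra object has such a core and satisfies (A) \cite{RosaPicarra}. With $\epsilon=R_\Sigma/R$ and $R>9M/4$, its boundary values are
\begin{equation}\label{eq:RP}
s_-=\sqrt{1-2C\epsilon^3},\qquad
b_-=\frac{2C\epsilon^3}{3\sqrt{1-2C\epsilon}-s_-}.
\end{equation}
The denominator of $b_-$ decreases with $\epsilon$. At fixed $M$ and $R_\Sigma$, therefore, $s_-$ increases and $b_-$ decreases strictly with $R$.

We call the singular solution with $\kappa=1$ and no shell the Buchdahl star, and label it by $*$. It has $b=1+s$ in the interior, and its surface is at $s=1/3$, $x=5/4$, $\tau=\ln2$.

The background will enter the tidal problem only through the two weights
\begin{equation}\label{eq:weights}
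w^E=\frac{re^\alpha}{b^2},\qquad w^B=\frac{e^{3\alpha}}{r}.
\end{equation}
Write $\hat w=w/w(\tau_\Sigma^-)$ for either weight normalized at the edge of the core. Appendix~\ref{app:A} proves three comparisons. They are made at equal $\tau\le\tau_\Sigma$ and equal $M$, and they hold for both weights.

First, let $\hat w_0$ be the normalized weight of the Schwarzschild solution \eqref{eq:exterior} for $\tau>0$, extended by zero to $\tau\le0$. Then
\begin{equation}\label{eq:C1}
\hat w\ge\hat w_0.
\end{equation}

Second, assume (B), and let $U$ be a regular constant density core with $s_U\ge s$ and $b_U\le b$ at $\tau_\Sigma^-$. Then
\begin{equation}\label{eq:C2}
\hat w\le\hat w_U.
\end{equation}

Third, assume (B) and that there is no shell. Then $\tau_\Sigma>\ln2$. If $\hat w_*$ is the normalized weight of the Buchdahl star together with its exterior, then
\begin{equation}\label{eq:C3}
\hat w\ge\hat w_*.
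\end{equation}

In Eqs.~\eqref{eq:C1} and \eqref{eq:C3} the two sides are never identical. In Eq.~\eqref{eq:C2} they are identical only if the core is $U$.

\section{Perturbed configuration}\label{sec:perturbed}
We now apply a stationary tidal field with $l\ge2$, and put $n=(l-1)(l+2)$. In the Regge-Wheeler gauge \cite{ReggeWheeler} the even-parity perturbation is
\begin{align}
\delta g_{tt}&=-e^{2\alpha}HY^{lm},\qquad \delta g_{rr}=-e^{2\beta}HY^{lm},\notag\\
\delta g_{AB}&=r^2\Omega_{AB}KY^{lm},
\end{align}
and the odd-parity perturbation is $\delta g_{tA}=hS^{lm}_A$, where $S^{lm}_A$ is the axial vector harmonic. We use the TLNs of Refs.~\cite{BinningtonPoisson,YXL}. They are read from the exterior solutions
\begin{align}
H&\propto (r^l+\cdots)+2k_l^ER_\Sigma^{2l+1}(r^{-l-1}+\cdots),\notag\\
h&\propto (r^{l+1}+\cdots)-\tfrac{2(l+1)}{l}k_l^BR_\Sigma^{2l+1}(r^{-l}+\cdots),\label{eq:def}
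\end{align}
in which the first bracket is the solution regular at $r=2M$. We also write $\lambda_l=k_l/C^{2l+1}$. The usual dimensionless deformability is $\Lambda=\tfrac23\lambda_2^E$.

We shall see that each sector reduces to an equation
\begin{equation}\label{eq:SL}
\frac{d}{d\tau}\big(w\dot F\big)=\nu wF
\end{equation}
with a constant $\nu>0$. For any nonzero solution, $wF\dot F$ is strictly increasing. For the solution regular at the center it vanishes at $\tau=-\infty$, so $F$ has no zero and $y=\dot F/F$ is positive.

Outside the object, let $F_1$ be the solution regular at $\tau=0$ and $F_2$ the decaying one, each asymptotic to a power of $r/M$ with unit coefficient. The same argument shows that both are positive and that their logarithmic derivatives satisfy $y_1>0>y_2$. In each sector Eq.~\eqref{eq:def} takes the form $F\propto F_1-2c_l\lambda_lF_2$ with a constant $c_l>0$. Therefore
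\begin{equation}\label{eq:love}
\lambda_l=\frac{F_1}{2c_lF_2}\,\frac{y_+-y_1}{y_+-y_2}\bigg|_{\tau_\Sigma}.
\end{equation}
This is a strictly increasing function of $y_+$ for $y_+>y_2$.

To compare different cores we use the Dirichlet principle. For any function $G$, Eq.~\eqref{eq:SL} implies
\begin{equation}\label{eq:picone}
w\big(\dot G^2+\nu G^2\big)=w\big(\dot G-yG\big)^2+\frac{d}{d\tau}\big(wyG^2\big).
\end{equation}
It follows that
\begin{equation}\label{eq:dirichlet}
y_-=\inf_G\int_{-\infty}^{\tau_\Sigma}\hat w\big(\dot G^2+\nu G^2\big)\,d\tau,
\end{equation}
where $G(\tau_\Sigma)=1$ and $G$ vanishes near $\tau=-\infty$. The infimum is approached by cutting off $F/F(\tau_\Sigma)$, because $y$ is bounded and $wF^2$ decays exponentially toward the center. For the weight $\hat w_0$ the infimum is $y_1$.

Thus a larger weight gives a larger $y_-$. If the two weights are not identical the inequality is strict, as one sees by inserting the regular solution for the larger weight into the integral for the smaller one. Equations~\eqref{eq:C1}--\eqref{eq:C3} then give, respectively and under their hypotheses,
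\begin{equation}\label{eq:ycomp}
y_->y_1,\qquad y_-\le y_{U,-},\qquad y_->y_*,
\end{equation}
all evaluated at $\tau_\Sigma$. Equality holds in the second relation only for the core $U$.

\subsection{Even-parity sector}\label{sec:even}
Hydrostatic equilibrium gives $\delta p=-\tfrac12(\rho+p)HY^{lm}$. In terms of $W=H+K$, the $r\theta$ and $rr$ components of the linearized Einstein equations read
\begin{align}
\dot W&=-2bH,\label{eq:Wdot}\\
b\dot H&=\big(\hat\rho+\hat p+s^2-1-2b^2\big)H-\tfrac n2W.\label{eq:Hdot}
\end{align}
For $l=2$ these are the relations used in Ref.~\cite{YXL}, and the variable $W$ goes back to Hartle \cite{Hartle}. Eliminating $W$ returns the standard equation \cite{Hinderer,DamourNagar},
\begin{equation*}
\ddot H+u\dot H=\Big[l(l+1)+4b^2-5\hat\rho-9\hat p-(\hat\rho+\hat p)\frac{d\rho}{dp}\Big]H.
\end{equation*}
We eliminate $H$ instead. Equations~\eqref{eq:constraint}, \eqref{eq:bdot}, and \eqref{eq:Hdot} give
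\begin{equation}
\frac{d}{d\tau}\frac Hb=-u\frac Hb-\frac{nW}{2b^2}.
\end{equation}
Since $u$ is the logarithmic derivative of $re^\alpha$, this is Eq.~\eqref{eq:SL} with
\begin{equation}
F=W,\qquad w=w^E,\qquad \nu=n.
\end{equation}
It is a relativistic form of Clairaut's equation. Neither $\rho$ nor $d\rho/dp$ appears in it, so a density jump needs no separate treatment. At the center $W\propto r^{l+2}$ and $w^E\propto r^{-3}$.

Outside, $w^E=M\sinh^3\tau$. With primes denoting $d/dx$ and $P_l$, $Q_l$ the Legendre functions,
\begin{equation}
F_1=\frac{(l-1)!}{(2l-1)!!}P_l',\qquad F_2=-\frac{(2l+1)!!}{(l+1)!}Q_l'.
\end{equation}
Since $H\propto(x^2-1)W'$, we have $c_l=(l-1)/(l+2)$.

In this subsection the shell is undisplaced, so that $\jump H=\jump K=0$ as in Ref.~\cite{YXL}. Equation~\eqref{eq:Wdot} then gives
\begin{equation}\label{eq:rigid}
y_+=\frac{b_+}{b_-}\,y_-\ge y_-.
\end{equation}
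Together with the first of Eqs.~\eqref{eq:ycomp}, this shows that $y_1<y_+<\infty$. Hence every object satisfying (A) obeys
\begin{equation}\label{eq:Ebound}
0<\lambda_l^E<\lambda^E_{l,\rm sh}\equiv-\mathcal N_l\frac{P_l'(x)}{Q_l'(x)}\bigg|_{x=1/C-1},
\end{equation}
where
\begin{equation}
\mathcal N_l=\frac{(l+2)!\,(l-2)!}{2(2l-1)!!\,(2l+1)!!}.
\end{equation}
For $l=2$ the bound is the $R\to\infty$ formula of Ref.~\cite{YXL}, which therefore applies to every core. As $\xi\equiv1-2C\to0$,
\begin{equation}\label{eq:EBH}
\lambda^E_{l,\rm sh}=2l(l+1)\mathcal N_l\,\xi\,[1+O(\xi\ln\xi)],
\end{equation}
so $k_l^E$ vanishes in the BH limit uniformly over all cores.

For the Rosa-Pi\c{c}arra object, increasing $R$ raises $s_-$ and lowers $b_-$. The second of Eqs.~\eqref{eq:ycomp} shows that $y_-$ grows, and so does the factor $b_+/b_-$. Thus $k_l^E$ is strictly increasing in $R$. As $R\to\infty$ we have $b_-\to0$ and $y_+\to\infty$, so the bound \eqref{eq:Ebound} is approached.

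Now consider a star without a shell that satisfies (B). Here $y_+=y_-$, and we may take $U$ to be the constant density star with the same $M$ and $R_\Sigma$. The last two of Eqs.~\eqref{eq:ycomp} give
\begin{equation}\label{eq:Estar}
\lambda^E_{l,*}<\lambda_l^E\le\lambda^E_{l,U}(C),
\end{equation}
which is Eq.~\eqref{eq:main} for the electric type.

The constant $\lambda^E_{l,*}$ depends only on the exterior solution of the Buchdahl star, so it can be evaluated at the surface of that star. In its interior $\dot w^E/w^E=3(b-s)=3$. Hence $W\propto e^{(l-1)\tau}$ and $y=l-1$. Equation~\eqref{eq:love} at $x=5/4$ gives
\begin{equation}\label{eq:gap}
\lambda^E_{l,*}=-\mathcal N_l\,\frac{3P_l''-4(l-1)P_l'}{3Q_l''-4(l-1)Q_l'}\bigg|_{x=5/4}.
\end{equation}
It is positive because $\hat w_*\ge\hat w_0$, by the argument used for Eq.~\eqref{eq:C1}. For $l=2$ we obtain
\begin{equation}\label{eq:gap2}
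\Lambda>\frac{72}{5(308-81\ln3)}\approx0.0657.
\end{equation}
The right-hand side corresponds to the known value $k_2^E\approx0.00171$ of the Buchdahl star \cite{DamourNagar}. What is new is that it bounds every other star.

The upper bound in Eq.~\eqref{eq:Estar} is attained. To see that the lower bound is optimal at each $C<4/9$, fix $M$ and $R_\Sigma$, and choose $R_c$ with $9M/4<R_c<R_\Sigma$. Take an envelope of small constant density in $R_c<r<R_\Sigma$ around a constant density core that carries the rest of the mass. Integrating Eqs.~\eqref{eq:sdot} and \eqref{eq:bdot} inward gives a regular star satisfying (A) and (B), provided the envelope is light enough.

Let the envelope density tend to zero, and then let $R_c\to9M/4$. By continuous dependence, $\hat w\to\hat w_*$ uniformly on bounded intervals of $\tau$. Each trial function in Eq.~\eqref{eq:dirichlet} has bounded support, so $\limsup y_-\le y_*$. Since also $y_->y_*$, it follows that $\lambda_l^E\to\lambda^E_{l,*}$.

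\subsection{Speed of sound on the shell}\label{sec:sound}
A shell with a prescribed speed of sound $v_s^2=dp_t/d\sigma>0$ will in general move in response to the tide. We impose the junction conditions with this displacement included, as in Refs.~\cite{Uchikata,CardosoDuque,ChenTianZhang,Pitre}, but now for a fluid core and a shell with $\sigma,p_t>0$.

Let the shell move a proper distance $R_\Sigma\zeta Y^{lm}$ along its normal. For $l\ge2$, the trace-free part of the two-metric excludes a relative tangential shift of the two sides, and the trace-free part of $K_{AB}$ makes $\zeta$ the same on both. Continuity of the lapse and of the area element then gives $\jump{H+2b\zeta}=\jump{K+2s\zeta}=0$, or
\begin{equation}\label{eq:J1}
\jump H=-2\zeta\jump b,\qquad \jump W=-2\zeta\jump u.
\end{equation}

Put $\phi=H+2b\zeta$. The amplitude of the change in mean curvature is
\begin{align}
R_\Sigma\,\delta\mathcal K&=\dot K+sH+\big[l(l+1)+2\dot s-2s^2\big]\zeta\notag\\
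&=\frac{\Delta}{b}\phi+\frac{nW}{2b}+n\zeta,\label{eq:dK}
\end{align}
where the second line uses Eqs.~\eqref{eq:constraint}, \eqref{eq:sdot}, \eqref{eq:Wdot}, and \eqref{eq:Hdot}. Equation~\eqref{eq:euler} gives $v_s^2\delta\sigma=-\tfrac12(\sigma+p_t)\phi$, and Eq.~\eqref{eq:shell} gives $8\pi R_\Sigma(\sigma+p_t)=\jump{b-s}$. Equation~\eqref{eq:sigma} thus becomes
\begin{equation}\label{eq:J2}
n\jump{W/b}=\Theta\phi,\qquad
\Theta\equiv\frac{\jump{b-s}}{v_s^2}-2\jump{\Delta/b}.
\end{equation}

Write $\eta=1/y$, so that $W=-2b\eta H$ on each side. The three linear equations \eqref{eq:J1} and \eqref{eq:J2} have the solution
\begin{align}
\frac{\zeta}{H_-}&=\frac{2n\eta_-\jump b-b_+\Theta}{2n\jump u+2b_+b_-\Theta},\label{eq:zeta}\\
b_+^2\eta_+&=b_-^2\eta_--\tfrac12\jump u\notag\\
&\quad+\frac n2\,\frac{\big(\jump u+2b_-\eta_-\jump b\big)^2}{n\jump u-2n\eta_-\jump b^2+b_+^2\Theta}.\label{eq:match}
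\end{align}
Equations~\eqref{eq:love} and \eqref{eq:match} give $k_l^E$ for any core and any $v_s$.

The shell stays undisplaced only when $b_+\Theta=2n\eta_-\jump b$, and in that case Eq.~\eqref{eq:match} reduces to Eq.~\eqref{eq:rigid}. For a constant density core $\jump{\Delta/b}=3s_+$, so the required speed $v_0$ satisfies
\begin{equation}\label{eq:v0}
\frac{\jump{b-s}}{v_0^2}=\frac{2n\eta_-\jump b}{b_+}+6s_+.
\end{equation}
It depends on $l$. In the BH limit $b_+\simeq1/(2\sqrt\xi)$, and $v_0^2\simeq y_-/(4n\sqrt\xi)$. This is the divergence noticed in Ref.~\cite{YXL}.

Suppose instead that $v_s$ stays bounded as $s_+=\sqrt\xi\to0$, while $s_-$, $b_-$, $\eta_-$, and $\Delta_-/b_-$ tend to finite limits. This is the case for the Rosa-Pi\c{c}arra object at fixed $R>9M/4$. Then $\Theta$ grows at least as fast as $b_+$, and the last term of Eq.~\eqref{eq:match} is $O(s_+)$. Hence
\begin{equation}
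\eta_+=-s_++2s_+^2\big(u_-+2b_-^2\eta_-\big)+O(s_+^3).
\end{equation}
The Legendre functions give $y_1=O(s_+)$ and $y_2=-s_+^{-1}[1+O(s_+^2\ln s_+)]$. The leading terms cancel in $1-\eta_+y_2$, and Eqs.~\eqref{eq:love} and \eqref{eq:EBH} yield
\begin{equation}\label{eq:sqrt}
\lambda_l^E\simeq\frac{l(l+1)\mathcal N_l}{u_-+2b_-^2\eta_-}\sqrt{1-2C}.
\end{equation}
The coefficient is positive and independent of $v_s$. The TLN still vanishes, but more slowly than the bound \eqref{eq:EBH}. A square-root law for the empty shell with $l=2$ appears in Ref.~\cite{CardosoDuque}.

The sign can also change. For an empty shell the interior has $W=0$ and $H\propto r^l$, so that $R_\Sigma\delta\mathcal K_-=(1-l)H_-+n\zeta$. This is reproduced by setting $s_-=1$, $b_-=0$, $\Delta_-/b_-=0$, and $\eta_-=1/(l+2)$. Dropping the subscript on exterior background values, we find from Eq.~\eqref{eq:match}
\begin{gather}
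y_+=\frac{2n}{g}-2(u+1),\label{eq:empty}\\
g=2(l-1)+6s-\frac{(1+3s)^2}{2s\Gamma},
\end{gather}
where $\Gamma=v_s^2(\sigma+p_t)/p_t$ is the adiabatic index. The shell is radially stable only if \cite{LeMaitre,Pitre}
\begin{equation}\label{eq:radial}
\Gamma\ge\frac{1+2s+3s^2}{4s^2}.
\end{equation}
Because $(1+3s)^2<3(1+2s+3s^2)$, this condition implies
\begin{equation}\label{eq:grange}
2(l-1)<g\le2(l-1)+6s.
\end{equation}

The undisplaced empty shell has $g=0$, so it is radially unstable for every $l$ and $C$. For $g$ in the range \eqref{eq:grange}, Appendix~\ref{app:B} shows that $y_2<y_+<y_1$. By Eq.~\eqref{eq:love}, every radially stable empty shell therefore has
\begin{equation}
k_l^E<0\qquad\text{for all }l\ge2\text{ and }0<C<1/2.
\end{equation}

\subsection{Odd-parity sector}\label{sec:odd}
For a fluid held static, $h$ obeys \cite{BinningtonPoisson,YXL}
\begin{multline}
h_{,rr}-(\alpha_{,r}+\beta_{,r})h_{,r}\\
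=\Big[2\big(\alpha_{,rr}-\alpha_{,r}\beta_{,r}+\alpha_{,r}^2\big)+\frac{l(l+1)e^{2\beta}}{r^2}\Big]h,
\end{multline}
with $\jump h=0$ and $\jump{\dot h}=2h\jump b$ at the shell. The substitution $h=e^{2\alpha}F$ turns this into Eq.~\eqref{eq:SL} with
\begin{equation}
w=w^B,\qquad \nu=l(l+1),\qquad y_+=y_-.
\end{equation}
The equation of state of the shell plays no role. Outside, with $z=2M/r$, we have $c_l=(l+1)/l$ and
\begin{align}
F_1&=\frac{(r/M)^{l+1}}{1-z}\,{}_2F_1(1-l,-l-2;-2l;z),\notag\\
F_2&=\frac{(M/r)^{l}}{1-z}\,{}_2F_1(l-1,l+2;2l+2;z),
\end{align}
where the first series terminates at degree $l-1$.

In the core $\dot w^B/w^B=3b-s>-1$, so $\hat w^B<e^{\tau_\Sigma-\tau}$. The right-hand side is the weight of a flat interior, for which $y=l+1$. With the first of Eqs.~\eqref{eq:ycomp} we get $y_1<y_+<l+1$. Every object satisfying (A) therefore obeys
\begin{equation}\label{eq:Bbound}
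0<\lambda_l^B<\lambda^B_{l,\rm sh}\equiv\frac{l\,F_1}{2(l+1)F_2}\,\frac{l+1-y_1}{l+1-y_2}\bigg|_{\tau_\Sigma}.
\end{equation}
As $\xi\to0$, $F_1$ stays finite, $F_2\propto\xi^{-1}$, and $y_2\simeq-\xi^{-1/2}$. Thus $k_l^B=O(\xi^{3/2})$ uniformly over all cores.

For the Rosa-Pi\c{c}arra object, the second of Eqs.~\eqref{eq:ycomp} shows that $k_l^B$ increases strictly with $R$. As $R\to\infty$, $3b-s\to-1$ uniformly in the core, so the bound \eqref{eq:Bbound} is approached.

For a star without a shell that satisfies (B), Eqs.~\eqref{eq:ycomp} give
\begin{equation}\label{eq:Bstar}
\lambda^B_{l,*}<\lambda_l^B\le\lambda^B_{l,U}(C).
\end{equation}
The two-layer stars of Sec.~\ref{sec:even} again show that the lower bound is optimal at each $C$. This completes the proof of Eq.~\eqref{eq:main}.

It remains to evaluate $\lambda^B_{l,*}$. Inside the Buchdahl star $\dot w^B/w^B=3+2s$ and $\dot s=s^2-1$, so Eq.~\eqref{eq:SL} becomes
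\begin{equation}
(1-s^2)^2F_{,ss}-(1-s^2)(3+4s)F_{,s}=l(l+1)F.
\end{equation}
The solution that decays toward the center is
\begin{gather}
F=(1-s)^\gamma(1+s)^{(l+1)/2}f\big(\tfrac{1-s}{2}\big),\notag\\
f(t)={}_2F_1\big(a,a+3;2\gamma+\tfrac72;t\big),
\end{gather}
with $4\gamma=\sqrt{25+4l(l+1)}-5$ and $a=\gamma+(l+1)/2$. Hence $\lambda^B_{l,*}$ is given by Eq.~\eqref{eq:love} at $r=9M/4$ with
\begin{equation}
y_+=\frac{4\gamma-l-1}{3}+\frac49\,\frac{d\ln f}{dt}\bigg|_{t=1/3}.
\end{equation}
It is positive because $\hat w_*\ge\hat w_0$. For $l=2$ the formula gives $y_+\approx1.18$ and $\lambda^B_{2,*}\approx0.025$.

If the fluid in the core and the shell is irrotational rather than static, the magnetic-type TLNs are different, and computations for particular stars find them negative \cite{LandryPoisson,PaniMagnetic}. This too holds for every object satisfying (A). The irrotational equation of those references is Eq.~\eqref{eq:SL} with $F=h/r^2$, $w=r^3e^{-\alpha}$, and $\nu=n$. The shell carries no momentum density, so $y_+=y_-$.

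Now $\dot w/w=3u-4b\ge3u-4\sqrt{u^2-1}$, and the last expression decreases with $u$. Since $u\le\coth\tau$ (Appendix~\ref{app:A}), $\hat w$ is at most its Schwarzschild value for $\tau>0$. In these variables $F_1$ vanishes as $\tau^2$ at $\tau=0$. Extending it by zero gives a trial function for Eq.~\eqref{eq:dirichlet} that is not the minimizer. Hence $0<y_+<y_1$, and Eq.~\eqref{eq:love} gives $k_l^B<0$.

\section{Conclusions and discussions}\label{sec:conclusions}
We have reduced the static tidal problem of a fluid core to a Sturm-Liouville equation whose weight is built from the background metric. Ordering the weights orders the TLNs. This proves the properties found in Ref.~\cite{YXL} for all multipoles, extends the positivity and the upper bounds to arbitrary fluid cores, and gives the optimal bounds \eqref{eq:main} for ordinary stars.

Equation~\eqref{eq:gap2} separates fluid stars from BHs by a finite gap. A body with $\Lambda$ below that value must violate one of our hypotheses. It may have a shell, as the Rosa-Pi\c{c}arra object does, or anisotropic stress, or a mean density that increases outward, or the singular and negative pressures of the stars in Ref.~\cite{Chirenti}. The infimum is approached by incompressible matter, so adding causality or stability can raise it, as Refs.~\cite{RussoUrbano,Shi} indicate. We have not proved an optimal bound under those additional conditions, nor a gap for the irrotational TLNs.

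For objects with a shell, the magnetic-type bounds do not depend on the equation of state of the shell. The electric-type bounds do, since they hold for the undisplaced matching. With a prescribed speed of sound one must use Eq.~\eqref{eq:match}, and both the upper bound and the positivity can then fail. The TLNs still vanish in the BH limit when $v_s$ is bounded, but this alone does not make the object a viable mimicker, because fluid shells under compression are prone to nonradial instabilities \cite{YangBongaPan,Pitre}. A natural next step is to ask whether the poles of $k_l^E$ implied by Eq.~\eqref{eq:match} mark the onset of those instabilities when a core is present.

\appendix
\section{COMPARISON OF THE BACKGROUNDS}\label{app:A}
We use the comparison theorem for scalar differential inequalities, integrating inward from $\tau_\Sigma$. Note that a pointwise larger value of $\dot w/w$ gives a smaller $\hat w$. From Eq.~\eqref{eq:bdot},
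\begin{equation}\label{eq:logw}
\frac{\dot w^E}{w^E}=3(b-s)+\frac{2\Delta}{b},\qquad
\frac{\dot w^B}{w^B}=3b-s=4b-u.
\end{equation}

\emph{Proof of Eq.~\eqref{eq:C1}.} Since $p\ge0$, Eq.~\eqref{eq:udot} gives $b\le\sqrt{u^2-1}$ and $\dot u\ge1-u^2$. Since $p_t\ge0$, we have $u_-\le\coth\tau_\Sigma$. Therefore
\begin{equation}
u\le\coth\tau\qquad(0<\tau<\tau_\Sigma).
\end{equation}
Integrating once more, we find $re^\alpha\ge M\sinh\tau$, with equality at $\tau_\Sigma$. Now $w^E=(re^\alpha)^3/(re^\alpha b)^2$, and $re^\alpha b$ is nondecreasing. Hence $\hat w^E\ge(\sinh\tau/\sinh\tau_\Sigma)^3=\hat w^E_0$.

For $w^B$, we have $4b-u\le4\sqrt{u^2-1}-u$. The right-hand side increases with $u$, and at $u=\coth\tau$ it is the Schwarzschild value of $\dot w^B/w^B$. Hence $\hat w^B\ge\hat w_0^B$. For $\tau\le0$ both inequalities are strict.

\emph{Proof of Eq.~\eqref{eq:C2}.} Assumption (B) says that $\Delta\ge0$. Equation~\eqref{eq:sdot} gives $-\dot s\le1-s^2$, so $s\le s_U$ throughout the core. Equation~\eqref{eq:bdot} then gives $-\dot b\ge b^2-2s_Ub$, so $b\ge b_U$. By Eq.~\eqref{eq:logw}, both logarithmic derivatives are at least those of $U$. They agree everywhere only if $s=s_U$ and $b=b_U$.

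\emph{Proof of Eq.~\eqref{eq:C3}.} The function $d=1+s-b$ tends to $2$ at the center and obeys
\begin{equation}
\dot d=-d(2-d)+2\Delta\ge-2d.
\end{equation}
Hence $b<1+s$, or $b<(1+u)/2$. This is the inequality behind the Buchdahl theorem \cite{Buchdahl,Bondi}. Combining it with $p\ge0$, we have
\begin{equation}
b\le\mathcal B(u)\equiv\min\Big\{\sqrt{u^2-1},\ \frac{1+u}{2}\Big\}.
\end{equation}
The first entry is the smaller one for $1<u<5/3$. At the surface $b=\sqrt{u^2-1}$, so $u<5/3$ there and $\tau_\Sigma>\ln2$.

The Buchdahl star saturates the bound everywhere: $b_*=\mathcal B(u_*)$, with the first entry in its exterior and the second in its interior. Equation~\eqref{eq:udot} therefore gives
\begin{equation}
\dot u\ge u^2-1-2\mathcal B(u)^2,
\end{equation}
with equality for $u_*$. The right-hand side is locally Lipschitz, and $u=u_*$ at $\tau_\Sigma$. It follows that $u\le u_*$ for all $\tau\le\tau_\Sigma$.

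Integrating this inequality gives $re^\alpha\ge(re^\alpha)_*$. Since $\mathcal B$ is increasing, we also have $b\le\mathcal B(u_*)=b_*$. Thus $w^E\ge w^E_*$, with equality at $\tau_\Sigma$. The function $4\mathcal B(u)-u$ is increasing as well, so $4b-u\le4b_*-u_*$ and $\hat w^B\ge\hat w^B_*$. Toward the center $w^E$ and $w^B$ diverge, whereas $w^E_*$ and $w^B_*$ tend to zero. The weights are therefore not identical.

\section{SIGN OF THE ELECTRIC-TYPE LOVE NUMBERS OF AN EMPTY SHELL}\label{app:B}
In vacuum, the even-parity functions $y_1$ and $y_2$ solve
\begin{equation}
\mathcal R[y]\equiv n-y^2-3uy-\dot y=0,
\end{equation}
where $\dot u=1-u^2$, $2\dot s=1-s^2$, and $2us=1+s^2$. Direct substitution gives
\begin{align}
\mathcal R[l-2u]&=l(1+u)>0,\\
\mathcal R[-2u-ls]&=l(l+1)(1-s^2)>0.
\end{align}

The difference $y_1-(l-2u)$ is positive near $\tau=0$, and its derivative would be positive at any zero. Hence $y_1>l-2u$ for all $\tau>0$.

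The difference $D=y_2+2u+ls$ satisfies
\begin{equation}
\dot D+(y_2+u-ls)D=l(l+1)(1-s^2).
\end{equation}
The coefficient of $D$ tends to $-(2l+1)$ at infinity, and $D$ is bounded there. The product of $D$ with the integrating factor therefore increases to zero. Hence $y_2<-2u-ls$.

On the other hand, Eqs.~\eqref{eq:empty} and \eqref{eq:grange} give
\begin{equation}
\frac{n}{l-1+3s}-2-2u\le y_+<l-2u.
\end{equation}
To conclude that $y_2<y_+<y_1$, it is enough to check that $n/(l-1+3s)+ls\ge2$. For $l\ge3$ the first term alone is at least $l-1\ge2$. For $l=2$ the inequality is equivalent to $(1-s)(1+3s)\le2$, and the left-hand side never exceeds $4/3$.

\end{document}
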